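\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bv}{{\mathbf v}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Exact and Hardy--Ramanujan formulas\\ for the number of Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number $\cN(n)$ of Newton polygons of height $n$ has a known asymptotic formula with relative error $o(1)$. We refine it to an exact convergent series over tuples of zeros of the Riemann zeta function. A companion series defines an entire function which approximates $\cN(n)$ with error $\cN(n)^{\lambda+o(1)}$, where $\lambda=48^{-1/3}$. No analytic main term of comparable growth achieves a smaller exponent. Further terms, governed by the zeros of Dirichlet $L$-functions, reduce the error to $\exp(O(\sqrt{n\log n}))$. We also prove that the corresponding infinite series of Rademacher type diverges for every $n$.
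\bigskip

\noindent\textbf{Keywords:} Newton polygons, Explicit formula, Circle method, Dirichlet $L$-functions

\noindent\textbf{2020 Mathematics Subject Classification:} 11P82, 11P55, 11M06
\end{abstract}

\section{Introduction}

Newton polygons index the isogeny classes of $p$-divisible groups over an algebraically closed field of characteristic $p$. They are also the convex chains of lattice geometry. Let $\cN(n)$ be the number of convex polygonal graphs over $[0,n]$ which start at the origin, have all their vertices in $\Z^2$, and have slopes in $[0,1)$. Put
\[
\kappa=\frac{\zeta(3)}{\zeta(2)},\quad C=2\kappa,\quad K=\frac{e^{-2\zeta'(-1)}}{(2\pi)^{1/6}},\quad
\cP(n)=\frac{C^{1/9}K}{\sqrt{6\pi}\,n^{11/18}}\,e^{\frac32C^{1/3}n^{2/3}}.
\]
The main theorem of Harashita \cite[Theorem 3.1.1]{H} is
\begin{equation}\label{known}
\cN(n)\sim\cP(n)\exp\Big(\sum_\gamma g_\gamma\big(C^{1/3}n^{-1/3}\big)\Big),
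\end{equation}
where $g_\gamma$ is a residue attached to the non-trivial zero $\gamma$ of $\zeta(s)$. The same sequence occurs for digitally convex polyominoes, and in that setting \eqref{known} is due to Bodini, Duchon, Jacquot and Mutafchiev \cite{BDJM} and to Bureaux and Enriquez \cite{BE}. General saddle point theorems for such sequences are proved in \cite{DT,BBBF,OY}, the last of which allows infinitely many complex poles. These methods use only the dominant singularity, and give relative errors which are at best powers of $n$.

We improve \eqref{known} in the following ways.
\begin{itemize}
\item For every $n\ge1$ we express $\cN(n)$ exactly as a convergent series over tuples of zeros of $\zeta(s)$ (Theorem \ref{Exact}).
\item We prove an analogue of the full expansion of Hardy and Ramanujan \cite{HR}, with error $\exp(O(\sqrt{n\log n}))$ (Theorem \ref{Waves}). Its terms are indexed by roots of unity, whose orders appear in the sequence $1,2,6,3,10,5,\dots$.
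\item The first term alone has error $\cN(n)^{\lambda+o(1)}$ with $\lambda=48^{-1/3}=0.2751\cdots$, and this exponent is optimal. We deduce a complete asymptotic expansion and the exact exponent of the error in \eqref{known} (Theorem \ref{First}).
\item In contrast with Rademacher's series for partitions \cite{R}, the sum over all roots of unity diverges. Every dyadic range of large orders contains a term of size at least $\exp(c\sqrt n)$ (Theorem \ref{Diverge}).
\end{itemize}
The circle method was applied to plane partitions, whose singularities also have the form $\exp(c\tau^{-2})$, by Almkvist \cite{A} and by Govindarajan and Prabhakar \cite{GP}. We borrow a loop contour and a special function from \cite{GP}. Two features of our problem are absent there: the constant $c$ takes both signs, and the zeros of $L$-functions enter every term.

A proof of the generalized Riemann hypothesis (GRH) has recently been announced by Alp\"oge; see Liu \cite{L} for a written version. Our proofs do not use it, and we indicate separately what it adds.

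Section \ref{S2} studies the generating function near an arbitrary root of unity. The theorems are stated in Section \ref{S31} and proved in the rest of Section \ref{S3}. Section \ref{S4} compares the first correction terms with numerical data.

\section{The generating function near the roots of unity}\label{S2}

Throughout, $\omega=e^{2\pi ia/q}$ is a root of unity of exact order $q$, the letter $p$ denotes a prime, and $\Re\tau>0$. Powers and square roots take their principal values.

\subsection{Partial fractions}

We recall from \cite[Section 2]{H} that
\[
f(x):=\sum_{n\ge0}\cN(n)x^n=\prod_{k\ge1}(1-x^k)^{-\varphi(k)}\qquad(|x|<1),
\]
and that $\log f(x)=\sum b_mx^m$ with $\sum b_mm^{-s}=\zeta(s+1)\zeta(s-1)/\zeta(s)$. The coefficients of $\zeta(s+1)/\zeta(s)$ are
\[
h(r)=\frac1r\prod_{p\mid r}(1-p).
\]
They satisfy $|h(r)|\le1$, and $|h(r)|\le1/p$ if $p^2\mid r$. Since $b_m=\sum_{r\mid m}h(r)m/r$, we have
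\begin{equation}\label{lambert}
\log f(x)=\sum_{r\ge1}h(r)\frac{x^r}{(1-x^r)^2}.
\end{equation}
The identity $e^{-z}(1-e^{-z})^{-2}=\sum_{j\in\Z}(z-2\pi ij)^{-2}$ turns this into
\begin{equation}\label{partial}
\log f(\omega e^{-\tau})=\sum_{r\ge1}h(r)\sum_{v\equiv ra\ (q)}\Big(r\tau-\frac{2\pi iv}q\Big)^{-2}.
\end{equation}
The terms with $v=0$ add up to $\kappa_q\tau^{-2}$, where, by the Euler product,
\[
\kappa_q:=\sum_{q\mid r}\frac{h(r)}{r^2}=\frac{\kappa}{q^3}\prod_{p\mid q}\frac{-p^2}{p+1}.
\]
In particular $0<|\kappa_q|\le\kappa/q^2<1/q^2$. We call $q$ and $\omega$ {\it positive} or {\it negative} according to the sign of $\kappa_q$. Put
\[
E_\omega(\tau)=\log f(\omega e^{-\tau})-\kappa_q\tau^{-2}.
\]

\begin{lem}\label{Uniform}
Let $t=\Re\tau\le1$ and $V=q|\tau|/t$. Then, with an absolute implied constant,
\[
E_\omega(\tau)=O\big(V^2+t^{-1}\log 2V\big).
\]
\end{lem}

\begin{proof}
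By \eqref{lambert}, the terms with $r>1/t$ contribute $O(\sum e^{-rt})=O(1/t)$. For $r\le1/t$ we use \eqref{partial}. The terms with $v=0$ give $(\kappa_q+O(t))\tau^{-2}=\kappa_q\tau^{-2}+O(1/t)$.

For fixed $v\ne0$, the integer $r$ runs through one class modulo $q$. The points $r\tau-2\pi iv/q$ therefore lie, with spacing $Vt$, on a line at distance $d=2\pi|v|/V$ from the origin. The sum of their inverse squared moduli is at most
\[
\frac1{d^2}+\frac{\pi}{dVt}=\frac{V^2}{4\pi^2v^2}+\frac1{2|v|t}.
\]
We sum this over $1\le|v|\le V$. If $|v|>V$, then $|r\tau|<|v|/q$, so the term is at most $q^2/v^2$. As $V\ge q$, these terms contribute $O(1)$ for each $r\le 1/t$.
\end{proof}

\subsection{An exact expansion of the logarithm}

Let $D_\omega(s)=\sum b_m\omega^mm^{-s}$ for $\Re s>2$. Write $m=dm'$ with $d=\gcd(m,q)$. On the integers prime to $q/d$, the function $m'\mapsto\omega^{dm'}$ is a linear combination $\sum c_\chi\chi$ of the characters modulo $q/d$. From $\sum_lb_{p^l}X^l=(1-X)/((1-pX)(1-X/p))$ we get
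\[
\sum_{l\ge0}b_{p^{j+l}}X^l=\frac{b_{p^j}-b_{p^{j-1}}X}{(1-pX)(1-X/p)}\qquad(j\ge1).
\]
Hence $D_\omega(s)$ equals
\begin{equation}\label{D}
\sum_{d\mid q}\ \sum_{\chi\bmod q/d}\frac{c_\chi}{d^{s}}\,\frac{L(s+1,\chi)L(s-1,\chi)}{L(s,\chi)}\prod_{p^j\| d}\frac{b_{p^j}-b_{p^{j-1}}\chi(p)p^{-s}}{1-\chi(p)p^{-s}}.
\end{equation}
Let $\chi^*$ be the primitive character inducing $\chi$. A pole $\alpha\ne2$ of $\Gamma(s)D_\omega(s)$ is thus a non-trivial zero of an $L$-function modulo $q$, or an integer $\le0$, or a solution of $p^s=\chi^*(p)$ with $p\mid q$. Put
\[
g_{\omega,\alpha}(\tau)=\Res_{s=\alpha}\big(\Gamma(s)D_\omega(s)\tau^{-s}\big),
\]
and let $\Theta_q$ be the supremum of the real parts of the zeros of the $L$-functions modulo $q$. The next proposition shows that the series of all residues converges, and does so up to the radius $2\pi/q$.

\begin{prop}\label{Expansion}
Fix $\omega$. There are numbers $T_\nu\in[\nu,\nu+1]$ $(\nu\ge2)$ with the following property. For $\theta_0<\pi/2$ and $r_0<2\pi/q$ there is $c>0$ such that
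\begin{equation}\label{residues}
E_\omega(\tau)=\sum_{\substack{-\nu\le\Re\alpha<1\\|\Im\alpha|<T_\nu}}g_{\omega,\alpha}(\tau)+O\big(|\tau|^{-1}e^{-c\nu}\big)
\end{equation}
uniformly for $|\arg\tau|\le\theta_0$ and $|\tau|\le r_0$. As $\tau\to0$ in this sector, for any $\epsilon>0$,
\begin{equation}\label{small}
E_\omega(\tau)=o(|\tau|^{-1})\qquad\text{and}\qquad E_\omega(\tau)=O(|\tau|^{-\Theta_q-\epsilon}).
\end{equation}
\end{prop}

\begin{proof}
By Mellin inversion, $2\pi i\log f(\omega e^{-\tau})$ is the integral of $\Gamma(s)D_\omega(s)\tau^{-s}$ over $\Re s=3$. In $\Re s\ge1$ the function \eqref{D} has polynomial growth, and is regular apart from at most a simple pole at $2$. Move the line to $\Re s=1$. The new integral is $O(|\tau|^{-1})$, so Lemma \ref{Uniform} identifies the residue as $\kappa_q\tau^{-2}$. Thus
\begin{equation}\label{mellin}
E_\omega(\tau)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\Gamma(s)D_\omega(s)\tau^{-s}\,ds.
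\end{equation}
The Riemann--Lebesgue lemma gives the first estimate in \eqref{small}.

For $-1\le\Re s\le2$ and $|\Im s|\ge2$ we have
\[
\frac{L'}L(s,\chi^*)=\sum_{|\Im(s-\gamma)|<1}\frac1{s-\gamma}+O(\log|\Im s|),
\]
where the sum runs over $O(\log|\Im s|)$ zeros \cite[Chapters 15, 16]{D}. Choose $T_\nu$ so that $\pm T_\nu$ are at distance $\gg1/\log\nu$ from the ordinates of all the possible poles listed above. Integrating $L'/L$ from $\Re s=2$, and using the functional equation for $\Re s\le-1$, we get $|D_\omega(s)|\le\exp(O(\log^2|\Im s|))$ for $\Im s=\pm T_\nu$ and $-3/2\le\Re s\le1$. The same bound holds for $\Re s\ge\Theta_q+\epsilon$ and $|\Im s|\ge2$. So we may move the line in \eqref{mellin}, which gives the second estimate in \eqref{small}.

Let $\chi^*$ have conductor $k$ and parity $\delta\in\{0,1\}$. By the functional equation and the reflection formula, $\Gamma(s)L(s+1,\chi^*)L(s-1,\chi^*)/L(s,\chi^*)$ is a constant multiple of
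\[
\Big(\frac{2\pi}k\Big)^s\,\frac{1-s}s\cdot\frac{\cos^2\frac\pi2(s+\delta)}{\sin\frac\pi2(s+\delta)\,\sin\pi s}\cdot\frac{L(-s,\overline{\chi^*})L(2-s,\overline{\chi^*})}{L(1-s,\overline{\chi^*})}.
\]
No gamma factor is left. Suppose that $\Re s\le-3/2$ and that $s$ is at distance at least $1/2$ from $\Z$. Passing from $\chi^*$ to $\chi$ costs a factor $O(p^{-\Re s})$ for each $p\mid q/d$ with $p\nmid k$. The product of $dk$ and these primes is at most $q$, and the last product in \eqref{D} is bounded. Therefore
\[
\Gamma(s)D_\omega(s)\tau^{-s}=O\Big(\Big(\frac{q|\tau|}{2\pi}\Big)^{|\Re s|}e^{-(\pi/2-\theta_0)|\Im s|}\Big).
\]
Now push the part $|\Im s|\le T_\nu$ of the line in \eqref{mellin} to $\Re s=-\nu-1/2$. These bounds and Stirling's formula give \eqref{residues}.
\end{proof}

For $\omega=1$ we write $g_\alpha=g_{1,\alpha}$, as in \eqref{known}. Since $\zeta(s-1)$ vanishes at the negative odd integers, the poles $\alpha\neq2$ are $0$ and the zeros of $\zeta(s)$, trivial or not. By \cite[Section 2.2]{H}, $e^{g_0(\tau)}=K\tau^{-1/6}$. For a zero $\alpha$ we have $g_\alpha(\tau)=\tau^{-\alpha}P_\alpha(\log\tau)$ with a polynomial $P_\alpha$. For a simple non-trivial zero, $P_\alpha$ is the constant $\Gamma(\alpha)\zeta(\alpha+1)\zeta(\alpha-1)/\zeta'(\alpha)$.

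\section{The exact and asymptotic formulas}\label{S3}

\subsection{Main results}\label{S31}

Let $\cL$ be the positively oriented boundary of a sector $\{|\tau|\le\varrho,\ |\arg\tau|\le\pi/3\}$. For positive $\omega$ we define the {\it wave}
\begin{equation}\label{wave}
W_\omega(x)=\frac1{2\pi i}\int_{\cL}\exp\big(x\tau+\kappa_q\tau^{-2}+E_\omega(\tau)\big)\,d\tau.
\end{equation}
On the two rays $\Re(\tau^{-2})=-|\tau|^{-2}/2$. So the integral converges, is independent of $\varrho$, and is entire in $x$. Taking $\varrho=|x|^{-1/3}$ shows that $|W_\omega(x)|\le\exp(O(|x|^{2/3}))$ for large $|x|$.

For negative $\omega$ the loop is not available. We put
\[
R=\sqrt{n\log n},\qquad t=R/n,
\]
and define $W_\omega(n)$ by the integral \eqref{wave} over the segment from $t-i\sqrt t/q$ to $t+i\sqrt t/q$. For every wave used below, the path can be taken in $|\tau|<2\pi/q$, where $E_\omega$ is the sum of residues \eqref{residues}.

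We need two special functions, the second of which is the Almkvist function of \cite{GP} up to scaling. With $\tau_n=(C/n)^{1/3}$, put
\begin{align*}
\cB_n(w)&=\frac1{2\pi i}\int_{\tau_n-i\pi}^{\tau_n+i\pi}\tau^{-w}e^{n\tau+\kappa/\tau^2}\,d\tau,\\
\cA_x(w)&=\frac1{2\pi i}\int_{\cL}\tau^{-w}e^{x\tau+\kappa/\tau^2}\,d\tau
=\frac12\sum_{m\ge0}\frac{\kappa^{(m+1-w)/2}\,x^m}{m!\,\Gamma((m+3-w)/2)}.
\end{align*}
The last equality is Hankel's formula in the variable $\kappa/\tau^2$. Let $\cZ_\nu$ be the set of zeros of $\zeta(s)$ with $\Re\alpha\ge-\nu$ and $|\Im\alpha|<T_\nu$. For an entire function $F(w)$ put
\[
\cS[F]=K\lim_{\nu\to\infty}\sum_{k\ge0}\frac1{k!}\sum_{\alpha_1,\dots,\alpha_k\in\cZ_\nu}\big((P_{\alpha_1}\cdots P_{\alpha_k})(-\partial_w)F\big)\Big(\frac16+\alpha_1+\dots+\alpha_k\Big).
\]

\begin{thm}\label{Exact}
For every integer $n\ge1$ and every complex $x$, the following series converge and satisfy
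\[
\cN(n)=\cS[\cB_n],\qquad W_1(x)=\cS[\cA_x].
\]
\end{thm}

A {\it saddle} of $\omega$ is a number $\sigma$ with $\sigma^3=2\kappa_q$ and $\Re\sigma>0$. A positive $\omega$ has one saddle. A negative $\omega$ has two, of arguments $\pm\pi/3$. Put
\[
\lambda_q=\frac{\Re\sigma}{C^{1/3}},\qquad
\cT_{\omega,\sigma}(n)=\frac{\sqrt{\sigma}}{\sqrt{6\pi}\,n^{2/3}}\exp\Big(\frac32\sigma n^{2/3}+E_\omega(\sigma n^{-1/3})\Big).
\]
By \eqref{small}, $|\cT_{\omega,\sigma}(n)|=\cP(n)^{\lambda_q}e^{o(n^{1/3})}$ for fixed $\omega$. We have $\lambda_q^{-3}=\kappa/\kappa_q\ge q^2$ for positive $q$, and $\lambda_q^{-3}=8\kappa/|\kappa_q|\ge8q^2$ for negative $q$. The largest exponents are:
\[
\begin{array}{c|cccccc}
q&1&2&6&3&10&5\\\hline
\lambda_q^{-3}&1&48&72&96&180&240
\end{array}
\]

\begin{thm}\label{Waves}
There is an absolute constant $B$ such that the following hold for large $n$.
\begin{enumerate}
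\item[\rm(1)] Uniformly for $BRn^{-2/3}\le\lambda\le1$,
\[
\cN(n)=\sum_{\omega:\ \lambda_q>\lambda}\omega^{-n}W_\omega(n)+O\big(\cP(n)^\lambda e^{BR}\big).
\]
For the smallest $\lambda$ the error is at most $\exp(O(\sqrt{n\log n}))$.
\item[\rm(2)] Suppose $\lambda_q\ge BRn^{-2/3}$. Put $N=|\sigma|n^{2/3}$ and $\Phi(\tau)=n\tau+\log f(\omega e^{-\tau})$. For each saddle $\sigma$, the function $\Phi$ has a critical point $\tau_\sigma=\sigma n^{-1/3}(1+O(R/N))$, and uniformly in $\omega$,
\[
W_\omega(n)=\sum_\sigma\frac{e^{\Phi(\tau_\sigma)}}{\sqrt{2\pi\Phi''(\tau_\sigma)}}\big(1+O(N^{-1})\big).
\]
For fixed $\omega$ we have $W_\omega(n)=\sum_\sigma(1+o(1))\cT_{\omega,\sigma}(n)$.
\item[\rm(3)] If $\lambda$ is fixed and is one of the $\lambda_q$, then the modulus of the error in {\rm(1)} is at most $\cP(n)^\lambda e^{o(n^{1/3})}$. It is at least $\cP(n)^\lambda e^{-o(n^{1/3})}$ for infinitely many $n$.
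\end{enumerate}
\end{thm}

The next theorem concerns the first wave. We abbreviate $\cT_{1,C^{1/3}}$ to $\cT_1$, so that $\cT_1(n)=\cP(n)\exp(\sum_\alpha g_\alpha(\tau_n))$, the sum being over all zeros of $\zeta(s)$.

\begin{thm}\label{First}
\begin{enumerate}
\item[\rm(1)] Let $V(x)$ be holomorphic in a sector $|\arg x|<\delta$, $|x|>x_0$, with $|V(x)|\le\exp(O(|x|^{2/3}))$ there. Then
\[
\limsup_{n\to\infty}\frac{\log|\cN(n)-V(n)|}{\log\cN(n)}\ge48^{-1/3},
\]
and equality holds for $V=W_1$.
\item[\rm(2)] Put $N=C^{1/3}n^{2/3}$ and $x_j=\tau_n^jE_1^{(j)}(\tau_n)$. There are polynomials $p_j$ of degree at most $j+1$, independent of $n$, such that for every $J\ge1$,
\[
\log\cN(n)=\log\cT_1(n)+\sum_{j=1}^J\frac{p_j(x_1,x_2,\dots)}{N^j}+O(n^{-J/3}).
\]
The first one is $p_1=-(x_1^2+4x_1+x_2)/6-5/18$.
\item[\rm(3)] The logarithm $\Delta(n)$ of the quotient of the two sides of \eqref{known} satisfies
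\[
\limsup_{n\to\infty}\frac{\log|\Delta(n)|}{\log n}=-\frac23(1-\Theta_1).
\]
\end{enumerate}
\end{thm}

Under GRH the last exponent is $-1/3$. Moreover, by \eqref{small}, the same proof then gives Theorem \ref{Waves} with $O(n^{-1/3+\epsilon})$ and $O(n^{1/6+\epsilon})$ in place of $o(1)$ and $o(n^{1/3})$.

Rademacher's convergent series also arises by closing each arc into a loop at its root of unity. One may therefore hope to extend the sum in Theorem \ref{Waves} to all $\omega$, with the positive waves \eqref{wave} and some choice of the negative ones. This is impossible.

\begin{thm}\label{Diverge}
There is $c>0$ with the following property. For every large $X$ there is a positive $\omega$ of order in $[X,2X]$ such that, for all real $x\ge0$,
\[
\log|W_\omega(x)|\ge c\big(X^2+(x/X)^{2/3}\big)\ge c\sqrt x.
\]
In particular, for every $n$ the series $\sum_\omega\omega^{-n}W_\omega(n)$ has unbounded terms, however the negative waves are defined.
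\end{thm}

Thus, wherever the series is cut, the omitted terms reach $\exp(c\sqrt n)$. In this sense the power $n^{1/2}$ in Theorem \ref{Waves}\,(1) is optimal. We do not know whether the factor $\sqrt{\log n}$ is needed, and we make no claim about cancellation when the terms are grouped.

\subsection{Proof of Theorem \ref{Exact}}

Put $G_\nu=\sum_{\alpha\in\cZ_\nu}g_\alpha$. The segment $[\tau_n-i\pi,\tau_n+i\pi]$ lies in $|\tau|<2\pi$, and so does $\cL$ with $\varrho=1$. On either path, Proposition \ref{Expansion} shows that $G_\nu(\tau)=O(|\tau|^{-1})$ uniformly in $\nu$, and that
\[
K\tau^{-1/6}e^{\kappa/\tau^2}\sum_{k\ge0}\frac{G_\nu(\tau)^k}{k!}\longrightarrow f(e^{-\tau})\qquad(\nu\to\infty).
\]
Multiply by $e^{n\tau}/2\pi i$, respectively $e^{x\tau}/2\pi i$, and integrate. The function $|\tau^{-1/6}e^{\kappa/\tau^2}|\,e^{O(1/|\tau|)}$ is integrable on both paths, so the limit and the sum commute with the integral. Expanding $G_\nu^k$ and using $\tau^{-w}\log\tau=-\partial_w\tau^{-w}$, we obtain $\cS[\cB_n]$ and $\cS[\cA_x]$ on the left. On the right we obtain $\cN(n)$, by Cauchy's formula, and $W_1(x)$. \qed

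\subsection{Proof of Theorem \ref{Waves}}\label{S33}

Let $\cU=\{1/2<|z|<2,\ |\arg z|<2\pi/5\}$, and let $\|\cdot\|$ be the supremum norm on $\cU$. We use the following phases $\phi_0$, critical points $z_0$, and counterclockwise arcs $z=e^{i\theta}$:
\begin{enumerate}
\item[(a)] $\phi_0(z)=e^{i\psi}z+1/(2z^2)$ with $|\psi|\le\pi/2$, \ $z_0=e^{-i\psi/3}$, \ $|\theta|\le\pi/3$;
\item[(b)] $\phi_0(z)=z-1/(2z^2)$, \ $z_0=e^{\pm i\pi/3}$, \ $0\le\pm\theta\le3\pi/8$.
\end{enumerate}
In case (a), $\phi_0(z_0)=\frac32e^{2i\psi/3}$ and
\[
\frac d{d\theta}\Re\phi_0(e^{i\theta})=-2\sin\frac{\psi+3\theta}2\,\cos\frac{\psi-\theta}2.
\]
In case (b), $\phi_0(z_0)=\frac32z_0$ and $\Re\phi_0(e^{i\theta})=\frac34-(\cos\theta-\frac12)^2$. So on each arc $\Re\phi_0$ has a unique maximum, at $z_0$, and it is non-degenerate.

\begin{lem}\label{Saddle}
There is $\epsilon_0>0$ such that any holomorphic $\phi$ on $\cU$ with $\epsilon:=\|\phi-\phi_0\|\le\epsilon_0$ has a unique critical point $z_*$ near $z_0$. It satisfies $z_*=z_0+O(\epsilon)$ and $\phi(z_*)=\phi(z_0)+O(\epsilon^2)$. For every $J\ge0$, uniformly in $\phi$ and $\psi$, the integral over the arc satisfies
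\[
\frac1{2\pi i}\int e^{N\phi(z)}dz=\frac{e^{N\phi(z_*)}}{\sqrt{2\pi N\phi''(z_*)}}\Big(1+\sum_{k=1}^J\frac{a_k}{N^k}+O(N^{-J-1})\Big)
\]
as $N\to\infty$. Here $a_k$ is a universal polynomial in $1/\phi''$ and the derivatives of $\phi$ at $z_*$, and $a_1=\phi^{(4)}/(8\phi''^2)-5\phi'''^2/(24\phi''^3)$.
\end{lem}

\begin{proof}
The assertions on $z_*$ follow from Rouch\'e's theorem and Taylor's formula. Translate a small fixed subarc around $z_0$ by $z_*-z_0$, and reconnect it by two segments. If $\epsilon_0$ is small, there is an absolute $c>0$ such that $\Re\phi\le\Re\phi(z_*)-c|z-z_*|^2$ on the translated subarc, and $\Re\phi\le\Re\phi(z_*)-c$ on the rest of the path. Each derivative of $\phi$ is uniformly bounded on the path by Cauchy's estimate. Laplace's method therefore applies uniformly.
\end{proof}

\begin{proof}[Proof of {\rm(1)} and {\rm(2)}]
The implied constants below are absolute and independent of $B$. Note that $nt=t^{-1}\log n=R$. Put
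\[
Q=\lfloor t^{-1/2}\rfloor,\qquad\Lambda=\tfrac32C^{1/3}n^{2/3},\qquad\varrho=|2\kappa_q/n|^{1/3},\qquad N=n\varrho.
\]
Then $\lambda_q\Lambda$ is $3N/2$ for positive $q$ and $3N/4$ for negative $q$. Lemma \ref{Uniform} gives
\begin{equation}\label{ER}
E_\omega(\tau)=O(R)\qquad\text{if } t/10\le\Re\tau\le1\text{ and }q|\tau|\le20\sqrt t.
\end{equation}

{\it Step 1: the dissection.} Apply the Farey dissection of order $Q$ to Cauchy's integral over $|x|=e^{-t}$. It gives
\[
\cN(n)=\sum_{\omega:\ q\le Q}\frac{\omega^{-n}}{2\pi i}\int_{t-iy'_\omega}^{t+iy''_\omega}e^{\Phi(\tau)}d\tau,\qquad\frac\pi{qQ}\le y'_\omega,\,y''_\omega\le\frac{2\pi}{qQ}.
\]
The bound \eqref{ER} holds on these segments. Where $|\Im\tau|\ge\sqrt t/q$ we also have $|\kappa_q\tau^{-2}|\le1/t$, so $\Phi=O(R)$. Let $I_\omega$ be the integral of $e^\Phi/2\pi i$ over the part $|\Im\tau|\le\sqrt t/q$. Then
\begin{equation}\label{dissect}
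\cN(n)=\sum_{\omega:\ q\le Q}\omega^{-n}I_\omega+O(e^{O(R)}).
\end{equation}

{\it Step 2: an upper bound.} If $\varrho\le2t$, then $|\kappa_q\tau^{-2}|\le n\varrho^3/(2t^2)\le4R$, so $\Phi=O(R)$ on the whole segment. If $\varrho>2t$, then
\[
q^2\varrho^2\le\frac2{n\varrho}\le\frac1{nt}\le t.
\]
Hence $\varrho\le\sqrt t/q$, and $q\le Q$ holds automatically. In this case we replace the part of the segment inside $|\tau|=\varrho$ by the arc of this circle to its right. We have
\begin{equation}\label{scaled}
\Phi(\varrho z)=N\Big(z\pm\frac1{2z^2}\Big)+E_\omega(\varrho z),
\end{equation}
with the sign of $\kappa_q$, and \eqref{ER} holds on the new path and on $\varrho\,\cU$. Thus $\Re\Phi=N(\cos\theta\pm\frac12\cos2\theta)+O(R)$ on the arc, and $\Re\Phi\le N/2+O(R)$ on the vertical parts. In all cases
\begin{equation}\label{upper}
\Re\Phi\le\lambda_q\Lambda+O(R)\quad\text{on the path of }I_\omega.
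\end{equation}

{\it Step 3: closing the loops.} For negative $\omega$ we have $I_\omega=W_\omega(n)$. Let $\omega$ be positive with $\varrho>2t$, so that $\kappa_q\ge4t\log n$. Deform $\cL$ into the triangle with vertices $0$ and $t\pm i\sqrt3\,t$. On the part $|\Im\tau|\ge\sqrt3\,t$ of the segment defining $I_\omega$ we have $\Re(\tau^{-2})<0$, so $\Re\Phi\le O(R)$. On the slanted sides, Lemma \ref{Uniform} gives
\[
\Re\Phi\le R-\frac{\kappa_q}{2|\tau|^2}+O\Big(q^2+\frac{\log2q}{|\tau|}\Big)\le R+O\Big(q^2+\frac{\log^22q}{\kappa_q}\Big)=O(R).
\]
Hence $|I_\omega-W_\omega(n)|\le e^{O(R)}$. The condition $\lambda_q\ge BRn^{-2/3}$ implies $N\ge BR$, that is, $\varrho\ge Bt$. So (1) follows from \eqref{dissect} and \eqref{upper}, because there are at most $Q^2$ terms.

{\it Step 4: the saddle points.} Let $N\ge BR$ with $B$ large. By \eqref{scaled}, Lemma \ref{Saddle} applies to $\phi(z)=\Phi(\varrho z)/N$ with $\epsilon=O(R/N)$. For positive $\omega$ we use the arc (a) with $\psi=0$, and for negative $\omega$ the two arcs (b). Each arc gives one term of (2), of modulus $\exp(\lambda_q\Lambda+O(R))$. On the rest of the path of Step 2 we have $\Re\Phi\le\lambda_q\Lambda-N/100+O(R)$. For large $B$, this part and the error of Step 3 are absorbed in $O(N^{-1})$.

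If $\omega$ is fixed, \eqref{small} gives $N\epsilon^2=o(1)$. So $N\phi(z_*)=\frac32Nz_0+E_\omega(\varrho z_0)+o(1)$ and $\phi''(z_*)=3/z_0+o(1)$. Since $\varrho z_0=\sigma n^{-1/3}$, the term is $(1+o(1))\cT_{\omega,\sigma}(n)$.
\end{proof}

For (3), apply (1) with the next smaller value among the $\lambda_q$, and then (2). The error in question takes the form
\begin{equation}\label{u}
u(n)=\sum_{(\omega,\sigma)}(1+o(1))\,\omega^{-n}\cT_{\omega,\sigma}(n),
\end{equation}
where the sum is over a non-empty finite set of pairs with $\lambda_q=\lambda$. This gives the upper bound. The lower bound is the next lemma, which completes the proof of Theorem \ref{Waves}.

\begin{lem}\label{NoCancel}
A sequence of the form \eqref{u} satisfies $|u(n)|\ge\cP(n)^\lambda e^{-o(n^{1/3})}$ for infinitely many $n$.
\end{lem}

\begin{proof}
By \eqref{small} and Cauchy's estimate, $E_\omega'(\tau)=o(|\tau|^{-2})$. Hence for $j=O(n^{1/3})$,
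\[
\cT_{\omega,\sigma}(n+j)=(1+o(1))\,e^{\sigma jn^{-1/3}}\,\cT_{\omega,\sigma}(n).
\]
Let $I$ be the number of pairs, and let $M\sim n^{1/3}$ be a multiple of all the orders involved. For $0\le j_1,j_2<I$ we obtain
\[
u(n+j_1+j_2M)=\sum_{(\omega,\sigma)}\big(\omega^{-j_1}e^{\sigma j_2}+o(1)\big)\,\omega^{-n}\cT_{\omega,\sigma}(n).
\]
The $I$ points $(\omega^{-1},e^\sigma)$ are distinct, since $|\Im\sigma|<\pi$. By polynomial interpolation, the fixed matrix $(\omega^{-j_1}e^{\sigma j_2})$ has rank $I$. So one of these values of $u$ has modulus $\gg\max|\cT_{\omega,\sigma}(n)|$. Finally, $\cP(n+j)\asymp\cP(n)$ for $j=O(n^{1/3})$.
\end{proof}

\subsection{Proof of Theorem \ref{First}}

(1) Equality for $W_1$ is Theorem \ref{Waves}\,(3) with $\lambda=\lambda_2$. For general $V$ we remove the first wave by a finite difference of high order, as in Odlyzko's study of the partition function \cite{O}. Put
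\[
\nabla u(n)=\frac{2u(n)-u(n-1)-u(n+1)}4,\qquad k=\Big\lceil\frac{n^{2/3}}{\sqrt{\log n}}\Big\rceil.
\]
Then $\nabla^k\cN(n)$ is the coefficient of $x^n$ in $f(x)m(x)^k$, where $m(x)=(2-x-x^{-1})/4$. We compute it along the paths of Steps 1 and 2 in Section \ref{S33}. On them $\Re\tau=O(n^{-1/3})$, so
\[
|m(\omega e^{-\tau})|^k\le\cosh^{2k}(\Re\tau/2)=1+o(1).
\]
By \eqref{upper}, the orders $q\ge3$ contribute $O(\cP(n)^{\lambda_6+o(1)})$. On the path of $\omega=1$ we have $|m|=|\sinh(\tau/2)|^2=O(t)$. Since $k\log n/n^{2/3}\to\infty$, this path contributes $o(1)$. For $\omega=-1$ we have $m^k=\cosh^{2k}(\tau/2)$, which changes $E_{-1}$ by $o(1)$ on $\varrho\,\cU$. Step 4 now shows that $\nabla^k\cN(n)$ has the form \eqref{u}, with the two saddles of $-1$. By Lemma \ref{NoCancel}, its modulus is at least $\cP(n)^{\lambda_2-o(1)}$ infinitely often.

On the other hand, Cauchy's estimate gives, for some $c>0$,
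\[
|\nabla^kV(n)|\le\max_{n-k\le x\le n+k}|V^{(2k)}(x)|\le(2k)!\,(cn)^{-2k}e^{O(n^{2/3})}=o(1).
\]
The moduli of the coefficients of $\nabla^k$ add up to $1$. So for infinitely many $n$ there is $n'\in[n-k,n+k]$ with $|\cN(n')-V(n')|\ge\cP(n)^{\lambda_2-o(1)}$. As $\log\cN(n')\sim\log\cP(n)$, this proves (1).

\medskip
(2) By Section \ref{S33}, $\cN(n)$ equals the integral of $e^\Phi/2\pi i$ over the arc $|\tau|=\tau_n$, $|\arg\tau|\le\pi/3$, up to a factor $1+O(e^{-cN})$. Put $H=1+\|E_1(\tau_nz)\|=o(n^{1/3})$ and $x_0=E_1(\tau_n)$. Apply Lemma \ref{Saddle} to
\[
\phi(z)=z+\frac1{2z^2}+\frac uNE_1(\tau_nz),\qquad u\in\mathbb C,\quad|u|\le\epsilon_0N/H.
\]
Taking logarithms and then $u=1$, we get
\[
\log\cN(n)=\log\frac{\tau_n}{\sqrt{6\pi N}}+\sum_{k=-1}^J\frac{\psi_k(1)}{N^k}+O(N^{-J-1}).
\]
Here $\psi_{-1}(u)=\phi(z_*)$, $\psi_0(u)=-\frac12\log(\phi''(z_*)/3)$, $\psi_1=a_1$, and the later $\psi_k$ are polynomials in the $a_j$.

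Each $\psi_k$ is holomorphic and bounded in the disc $|u|<\epsilon_0N/H$. By implicit differentiation, its coefficient of $u^d$ is $N^{-d}$ times a universal form of degree $d$ in $x_0,x_1,\dots$. Keep the terms with $k+d\le J$. By Cauchy's estimate, the others contribute
\begin{equation}\label{trunc}
O\big(H^{J+2}N^{-J-1}\big)=O(n^{-J/3}).
\end{equation}
The terms with $k+d\le0$ give $3N/2+x_0$, which completes $\log\cT_1(n)$, and $x_0$ occurs in no other term. Those with $k+d=j$ give $p_j/N^j$. The second, third and fourth derivatives of $\phi_0$ at $1$ are $3,-12,60$. So the three contributions to $p_1$ are $-x_1^2/6$, $-(x_2+4x_1)/6$ and $-5/18$.

\medskip
(3) The trivial zeros contribute $O(\tau^{2-\epsilon})$ to $E_1(\tau)$ \cite[Proposition 2.2.1]{H}. By \eqref{small}, $H$ and each $x_j$ are $O(n^{\Theta_1/3+\epsilon})$, and $H^2=o(N)$. Hence (2) with $J=1$ and the first form of the error \eqref{trunc} gives
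\[
\Delta(n)=-\frac{x_1^2}{6N}+O\big(n^{(\Theta_1-2)/3+\epsilon}\big).
\]
This proves the upper bound. For the lower bound it suffices to exclude $x_1=O(\tau_n^{-\beta})$ with $0<\beta<\Theta_1$.

We have $\tau_n-\tau_{n+1}=O(\tau_n^4)$ and $(\tau E_1')'=O(\tau^{-2})$. Such a bound would therefore give $\tau E_1'(\tau)=O(\tau^{-\beta})$ on $(0,1]$. Then $\int_0^1E_1'(\tau)\tau^sd\tau$ would be holomorphic for $\Re s>\beta$. This integral differs from $2\kappa/(s-2)-s\Gamma(s)D_1(s)$ by an entire function. But every non-trivial zero of $\zeta(s)$ is a pole of $D_1(s)$, because $\zeta(s\pm1)\ne0$ for $0<\Re s<1$. This contradicts $\beta<\Theta_1$. \qed

\subsection{Proof of Theorem \ref{Diverge}}

For $|\tau|\asymp q^{-2}$, the neighbours of $\omega$ contribute to \eqref{partial} as much as $\omega$ itself. We shall construct $\omega$ for which only one neighbour matters. We first bound the tail
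\[
U_Y(x)=\sum_{r>Y}h(r)\frac{x^r}{(1-x^r)^2}
\]
in mean square.

\begin{lem}\label{Tail}
For $Y\ge1$ and $t>0$ we have $\displaystyle\int_0^{2\pi}|U_Y(e^{-t+i\theta})|^2d\theta\ll t^{-3}Y^{-2}$.
\end{lem}

\begin{proof}
Put $w(l)=\prod_{p\mid l}(1-p^{-1/2})^{-1}$. We have
\begin{equation}\label{hl}
\sum_{d\ge1}\frac{h(ld)}{d^s}=\frac{h(l)}{\zeta(s)}\cdot\zeta(s+1)\prod_{p\mid l}(1-p^{-s})^{-1}.
\end{equation}
The factor after the dot has non-negative coefficients and equals $\zeta(3/2)w(l)$ at $s=1/2$. The prime number theorem, in the form $\sum_{d\le D}\mu(d)\ll D(\log2D)^{-2}$, therefore gives
\begin{equation}\label{pnt}
\sum_{d\le D}h(ld)\ll w(l)D(\log2D)^{-2}\qquad(D\ge1).
\end{equation}

The function $\vartheta(u)=u^3\sum_jj^2e^{-2ju}=u^3\cosh u/(4\sinh^3u)$ has bounded variation on $(0,\infty)$. By Parseval's identity, the integral is $2\pi t^{-3}$ times
\[
\sum_{r,r'>Y}\frac{h(r)h(r')}{rr'[r,r']}\vartheta(t[r,r'])
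=\sum_{g,k\ge1}\frac{\mu(k)}{g^3k^4}\sum_{d,d'>Y/gk}\frac{h(gkd)h(gkd')}{d^2d'^2}\vartheta(tgk^2dd').
\]
Here $[r,r']$ is the least common multiple, $g$ stands for $\gcd(r,r')$, and $\mu(k)$ removes the coprimality condition.

Put $l=gk$ and $D=\max(1,Y/l)$. By \eqref{pnt} and partial summation, the sum over $d$ is $O(w(l)D^{-1}(\log2D)^{-2})$. The sum over $d'$ gives a further factor $O(D^{-1})$. Since $\sum_{k\mid l}\mu(k)^2/k\le w(l)$, the total is
\[
\ll\frac1{Y^2}\sum_{l\le Y}\frac{w(l)^2}{l\log^2(2Y/l)}+\sum_{l>Y}\frac{w(l)^2}{l^3}.
\]
As $w(p)^2=1+O(p^{-1/2})$, the function $w^2$ has bounded mean. Summation over dyadic ranges gives $O(Y^{-2})$.
\end{proof}

\begin{prop}\label{TwoPoles}
Let $0<\epsilon<1/4$. For every large $X$ there are coprime integers $q\in[X,2X]$ and $q'\in[\epsilon X,2\epsilon X]$ with
\begin{equation}\label{signs}
q^2\kappa_q\ge\kappa/100,\qquad q'^2\kappa_{q'}\le-\kappa/100,
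\end{equation}
and with the following property. If $aq'\equiv1\pmod q$, $\omega=e^{2\pi ia/q}$ and $y=2\pi/(qq')$, then
\begin{equation}\label{two}
\Big|E_\omega(\tau)-\frac{\kappa_{q'}}{(\tau-iy)^2}\Big|\le\frac\epsilon{|q\tau|^2}\qquad\text{for }|\arg\tau|\le\frac{2\pi}5,\quad|\tau|\le\frac1{\epsilon X^2}.
\end{equation}
\end{prop}

\begin{proof}
We shall choose large integers $H$ and $H'$, in this order, and then let $X\to\infty$. Implied constants depend only on $\epsilon$ unless we say otherwise. Cover the sector in \eqref{two} by the pieces $\Sigma_j$ $(j\ge0)$ on which $t_j/2\le|\tau|\le t_j$, where $t_j=2^{-j}/(\epsilon X^2)$. On $\Sigma_j$ we cut \eqref{partial} at $r=Y_j:=X\max(H',2^j)$.

{\it Step 1: the tail.} By the mean value inequality, the supremum of $|U_Y(\omega e^{-\tau})|^2$ on $\Sigma_j$ is $O(t_j^{-2})$ times its integral over the box $t_j/20\le\Re\tau\le2t_j$, $|\Im\tau|\le2t_j$. Distinct coprime pairs $(q,q')$ give distinct fractions $a/q$ modulo $1$, which are $(2X)^{-2}$-separated. So the images of the boxes in the unit disc have bounded overlap, and Lemma \ref{Tail} gives
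\[
\sum_{(q,q')}\sup_{\Sigma_j}\big|q^2\tau^2U_{Y_j}(\omega e^{-\tau})\big|^2\ll X^4Y_j^{-2}.
\]
Sum over $j$. For all but $O(X^2/H')$ coprime pairs we get
\begin{equation}\label{tailgood}
|q^2\tau^2U_{Y_j}(\omega e^{-\tau})|\le\epsilon/3\quad\text{on }\Sigma_j\text{ for every }j.
\end{equation}

{\it Step 2: the remaining terms.} The congruence $v\equiv ra\pmod q$ means that $r=uq+vq'$ with $u\in\Z$. Put $Z=2\pi/(q^2\tau)$, so that $|Z|\ge\epsilon$ and $|Z|\asymp2^j$ on $\Sigma_j$. For a primitive vector $\bv=(u,v)$ put $r_\bv=uq+vq'$ and
\[
S_\bv(Z)=\frac1{(r_\bv/q-ivZ)^2}\sum_{\substack{m\ge1\\0<mr_\bv\le Y_j}}\frac{h(mr_\bv)}{m^2}.
\]
By \eqref{partial}, $q^2\tau^2(\log f-U_{Y_j})(\omega e^{-\tau})=\sum_\bv S_\bv(Z)$. In the larger sector $\cD=\{|Z|\ge\epsilon/2,\ |\arg Z|\le9\pi/20\}$ we have
\begin{equation}\label{denom}
|r_\bv/q-ivZ|\gg|u|+|vZ|\gg|u|+|v|.
\end{equation}
The vectors $(1,0)$ and $(0,1)$ give $q^2\kappa_q$ and $q^2\tau^2\kappa_{q'}(\tau-iy)^{-2}$, up to $O(1/H')$. Their negatives give $0$. It remains to bound the sum over $uv\ne0$.

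For each $v$, at most $Y_j/X+1$ values of $u$ contribute. If $2^j>H'$, the sum is therefore $O(2^j|Z|^{-2})=O(1/H')$. From now on let $2^j\le H'$, so that $Y_j=H'X$. A contributing vector has $|u|\le H'+|v|$. So those with $|u|+|v|>H'^2$ have $|v|\gg H'^2$, and together they also give $O(1/H')$.

{\it Step 3: short vectors.} To each primitive $\bv$ with $uv\ne0$ and $|u|+|v|\le H$ assign its own prime $p_\bv>H^3>100$. Let $\Omega$ be the set of all integer pairs in $[X,2X]\times[\epsilon X,2\epsilon X]$, coprime or not, such that
\[
(q,q')\equiv(v,-u)\pmod{p_\bv^2}\ \text{ for each such }\bv,\qquad q\equiv q'\equiv1\pmod{100!}.
\]
These conditions fix reduced classes for $q$ and $q'$ modulo a number $M$ depending only on $H$. Thus $|\Omega|\sim\epsilon X^2/M^2$. On $\Omega$ we have $p_\bv^2\mid r_\bv$, so $|h(mr_\bv)|\le H^{-3}$. The short vectors therefore contribute $O(1/H)$.

{\it Step 4: intermediate vectors.} Let $S(Z)$ be the sum of the $S_\bv(Z)$ with $uv\ne0$ and $H<|u|+|v|\le H'^2$. Fix $H$, $H'$ and $Z\in\cD$. We claim that the mean of $S_\bv\overline{S_{\bv'}}$ over $\Omega$ tends to $0$ as $X\to\infty$ when $\bv\ne\bv'$.

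If $\bv'=-\bv$, the product vanishes. Otherwise split $\Omega$ into $O_{H'}(X)$ lines on which $r_{\bv'}$ is constant. Along a line, $r_\bv$ runs through a progression with a fixed non-zero difference. The two denominators give a weight of uniformly bounded variation, because they are smooth functions of $q'/q$, which is monotone along the line. By \eqref{hl} and the prime number theorem for progressions, $r\mapsto h(mr)$ has mean zero on every progression. So for each $m$, each line contributes $o(X)$, uniformly in the line. The sum over $m$ is dominated by $\sum m^{-2}$, and the claim follows.

By the mean value inequality, the supremum of $|S|^2$ over $|Z|\ge\epsilon$, $|\arg Z|\le2\pi/5$ is $O(\iint_\cD|S|^2|Z|^{-2})$, with respect to area. By \eqref{denom}, $|S_\bv|^2\ll(|u|+|v|)^{-3}|Z|^{-1}$. The claim and dominated convergence now give
\[
\limsup_{X\to\infty}\frac1{|\Omega|}\sum_\Omega\sup|S|^2\ll\sum_{|u|+|v|>H}(|u|+|v|)^{-3}\ll\frac1H,
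\]
with a constant independent of $H'$. So for large $X$ we have $\sup|S|\le\epsilon/3$ outside a proportion $O(1/H)$ of $\Omega$.

{\it Step 5: the signs.} In a reduced class, each of the values $\mu=\pm1$ has density at least $3/\pi^2$. So for large $X$, a proportion more than $0.09$ of $\Omega$ has $\mu(q)=1$ and $\mu(q')=-1$. The proportion with $\gcd(q,q')>1$ is at most $\sum_{p>100}p^{-2}+o(1)<0.01$. The mean of $\sum_{d\mid q}1/d$ is at most $\zeta(2)+o(1)$, so this sum exceeds $100$ for a proportion less than $0.02$. The same holds for $q'$. For squarefree $q$ we have $q^2\kappa_q=\kappa\mu(q)/\sum_{d\mid q}d^{-1}$. Hence a proportion at least $0.04$ of $\Omega$ consists of coprime pairs satisfying \eqref{signs}.

Choose $H$ so that Step 3 contributes at most $\epsilon/6$ and Step 4 excludes a proportion less than $0.01$. This fixes $M$. Choose $H'$ so that the terms $O(1/H')$ in Step 2 total at most $\epsilon/6$ and Step 1 excludes fewer than $0.01|\Omega|$ pairs. For large $X$ some pair from Step 5 survives. By \eqref{tailgood} and Steps 2--4, it satisfies \eqref{two}.
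\end{proof}

\begin{proof}[Proof of Theorem \ref{Diverge}]
Take $\omega$ from Proposition \ref{TwoPoles}, where $\epsilon$ is a small constant. Implied constants are now absolute. By \eqref{signs}, $\kappa_q\asymp X^{-2}$ and $A:=-\kappa_{q'}/y^2\asymp X^2$, and both are positive. Also $1/y\asymp\epsilon X^2$. For $|\tau|\le y/2$,
\[
\frac{\kappa_{q'}}{(\tau-iy)^2}=\frac A{(1+i\tau/y)^2}=A-\frac{2iA}y\tau+O\Big(\frac{A|\tau|^2}{y^2}\Big).
\]
Given $x\ge0$, write $x-2iA/y=x'e^{i\psi}$ with $x'>0$ and $|\psi|\le\pi/2$. Put
\[
\varrho=(2\kappa_q/x')^{1/3},\qquad N=x'\varrho=2\kappa_q/\varrho^2.
\]
Since $x'\ge2A/y\gg\epsilon X^4$, we have $\varrho\ll\epsilon^{-1/3}X^{-2}$ and $\varrho/y\ll\epsilon^{2/3}$. So \eqref{two} applies to $\tau=\varrho z$ for $|z|\le2$ and $|\arg z|\le2\pi/5$. It gives
\[
x\tau+\log f(\omega e^{-\tau})=A+N\Big(e^{i\psi}z+\frac1{2z^2}+O\big(\epsilon^{2/3}|z|^{-2}\big)\Big).
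\]
Moreover $N\gg(x/X)^{2/3}+\epsilon^{2/3}X^2$, which is large.

Take $\cL$ of radius $\varrho$, and apply Lemma \ref{Saddle} in case (a) to its arc. The real part of the critical value is $\frac32\cos(2\psi/3)+O(\epsilon^{2/3})$, and $\frac32\cos(2\psi/3)\ge\frac34$. On the two rays, the real part of the bracket is at most
\[
\max\big(0,\cos(\psi\pm\pi/3)\big)-\tfrac14+O(\epsilon^{2/3}).
\]
Apart from the error term, this is either $-1/4$ or the value of $\Re\phi_0$ at an end of the arc. By compactness in $\psi$, it is below $\frac32\cos(2\psi/3)$ by an absolute positive amount. So the rays are negligible when $\epsilon$ is small, and
\[
|W_\omega(x)|\gg\varrho N^{-1/2}e^{A+N/2}\gg(XN)^{-1}e^{A+N/2}.
\]
This proves the first inequality of the theorem. The second follows by separating the cases $X\ge x^{1/4}$ and $X<x^{1/4}$.
\end{proof}

\section{Numerical observation}\label{S4}

In the range tabulated in \cite[Section 4.2]{H} the non-trivial zeros have very little effect, so that $x_1\approx-1/6$, $x_2\approx1/6$ and $p_1\approx-43/216$. The first trivial zero gives $g_{-2}(\tau)\approx0.011404\,\tau^2(2.473-\log\tau)$. Theorem \ref{First}\,(2) thus suggests that the last two columns below should be close. The middle column is obtained from the values in \cite{H}.

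\begin{center}
\begin{tabular}{|r|c|c|}\hline
$n$ & $\log(\cN(n)/\cP(n))$ & $g_{-2}(\tau_n)-43/(216\,C^{1/3}n^{2/3})$\\\hline\hline
$1000$ & $-1.09\cdot10^{-3}$ & $-1.07\cdot10^{-3}$\\\hline
$10000$ & $-2.07\cdot10^{-4}$ & $-2.07\cdot10^{-4}$\\\hline
$100000$ & $-3.93\cdot10^{-5}$ & $-3.93\cdot10^{-5}$\\\hline
\end{tabular}
\end{center}

\end{document}
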